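\documentclass[onecolumn,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{Dynamic Scaling and Steady States in Mass Exchange Processes with Input}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that mass exchange driven by a homogeneous source approaches a unique scaling form for all kernels $i^aj^b+i^bj^a$ with $0\le a\le b\le 2$ and $a+b<3$. The result extends to all separately concave homogeneous kernels and to a class of convex ones. Scaling with input had previously been justified only for the solvable kernel $ij$. The growth law of the typical mass is established under much weaker assumptions. For the kernels $(ij)^\lambda$ we prove scaling in the whole range $\lambda<3/2$ and find the profile in closed form, correcting an earlier formula. We also show that steady states, which were expected to be impossible, exist for some kernels, and we give a sharp criterion for their existence.
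\end{abstract}

\maketitle

\section{Introduction}

Clusters that trade mass one unit at a time serve as models of coarsening, migration and the redistribution of wealth \cite{IKR,KL,BK}. Many such systems are fed from outside. If a cluster is equally likely to gain and to lose a monomer in an encounter, the density $c_m(t)$ of clusters of mass $m\ge1$ obeys
\begin{equation}\label{RE}
\dot c_m=\Delta u_m+J_m,\qquad u_m=D_mc_m,\qquad D_m=\sum_{j\ge1}K_{m,j}c_j .
\end{equation}
Here $\Delta u_m=u_{m+1}-2u_m+u_{m-1}$, $u_0=0$, and the kernel $K_{i,j}\ge0$ is symmetric. The source $J_m\ge0$ is normalized by $\sum mJ_m=1$, and we assume $\sum m^3[J_m+c_m(0)]<\infty$. We write $M_p=\sum m^pc_m$ and $N=M_0$. By a solution we mean a non-negative solution on $[0,\infty)$ with locally bounded $M_3$.

Without input, the scaling theory is due to Ben-Naim and Krapivsky \cite{BK}. Existence and gelation were studied in Refs.~\cite{E,SG}, and Eichenberg and Schlichting \cite{ES} proved convergence to the scaling form for $K_{i,j}=(ij)^\lambda$ with $0\le\lambda<2$. Their proof starts from a change of time that makes the equations linear. A source spoils this linearization, and for kernels that do not factorize it is unavailable from the outset.

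The driven problem was analyzed by Krapivsky \cite{K}. He solved it for $K_{i,j}=ij$ and thereby justified scaling for that kernel. He treated the kernels $1$, $i+j$ and $(ij)^\lambda$ by assuming scaling, and he asked for a general proof that a homogeneous source cannot sustain a steady state. Esenturk and Connaughton \cite{EC} later supported the scaling assumption numerically for product kernels. We know of no proof for any kernel other than $ij$.

We now state our results. For a kernel of homogeneity degree $\gamma<3$, set
\begin{equation}\label{def}
z=\frac{2}{3-\gamma},\qquad s=t^z,\qquad \nu_t=\frac st\sum_{m\ge1}c_m(t)\,\delta_{m/s}.
\end{equation}
The letter $C$ denotes positive constants, and $\asymp$ means that a ratio stays between two of them.

\begin{theorem}\label{T1}
Suppose that, for some real $\gamma<3$,
\begin{equation}\label{H}
K_{i,j}\le C\,i^{\gamma-2}j^2\quad(i\le j),\qquad K_{i,j}\ge C^{-1}i^\gamma\quad(i\le j\le2i).
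\end{equation}
Then a solution exists. For every solution, $M_2/M_1\asymp t^z$ as $t\to\infty$, and the scaled mass distributions $x\,\nu_t(dx)$ are tight in $(0,\infty)$.
\end{theorem}

The main result concerns positive symmetric kernels $K(x,y)$ on $(0,\infty)^2$, homogeneous of degree $\gamma<3$, of one of three types.
\begin{itemize}
\item[(A)] $K=K_0+\sum_{k=1}^n\kappa_k(x^{a_k}y^{b_k}+x^{b_k}y^{a_k})$, where $K_0\ge0$ is concave in each variable, $\kappa_k>0$, $a_k+b_k=\gamma$, and $0\le a_k\le1<b_k\le2$ with distinct $b_k$. Either part may be absent.
\item[(B)] $K$ is convex in each variable, $K(x,0+)=0$, and $y^{-b}K(x,y)$ is non-increasing in $y$ for some $b<2$.
\item[(C)] $K=(xy)^\lambda$ with $\lambda<0$. In this case only, we require the setting of Ref.~\cite{K}: $J_m=\delta_{m,1}$ and $c_m(0)=0$.
\end{itemize}

\begin{theorem}\label{T2}
For each such kernel there is exactly one positive continuous function $F$ with finite second moment for which $R(x)=\int K(x,y)F(y)\,dy$ is finite and $\phi(x)=\int(y-x)_+F(y)\,dy$ satisfies
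\begin{equation}\label{prof}
R\,\phi''=\phi-zx\phi',\qquad\phi(0)=1 .
\end{equation}
For every solution of \eqref{RE}, $x\,\nu_t(dx)$ converges weakly to $xF(x)\,dx$. If $K(x,1)\ge C^{-1}x^\theta$ for $x\le1$ with some $\theta\in[0,1)$, then $N\simeq t^{1-z}\int F$. If $K$ is of class $C^2$ and $|x\partial_xK|+|x^2\partial_x^2K|\le CK$, then
\begin{equation}\label{point}
c_m(t)=t^{1-2z}\left[F(m/t^z)+o(1)\right],
\end{equation}
uniformly for $m/t^z$ in compact subsets of $(0,\infty)$.
\end{theorem}

In particular, \eqref{point} holds for all kernels
\begin{equation}\label{ab}
K_{i,j}=i^aj^b+i^bj^a,\qquad0\le a\le b\le2,\quad a+b<3 .
\end{equation}
These are of type (A) if $a\le1$ and of type (B) if $a>1$. Type (A) also contains $\min(i,j)$ and $(i+j)^\gamma$ with $0\le\gamma\le2$; for $\gamma>1$ one takes $K_0=(x+y)^\gamma-x^\gamma-y^\gamma$. The limit depends neither on the shape of the source nor on the initial state.

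A steady state is a non-negative time-independent sequence that satisfies \eqref{RE} with all $D_m$ finite. No moment condition is imposed on it.

\begin{theorem}\label{T3}
Let $K_{i,j}\asymp q_iq_jh_{\min(i,j)}$, where $q$ and $h$ are positive sequences and $h$ is monotone. A steady state exists if and only if $\sum1/h_m<\infty$. For $K_{i,j}\asymp\min(i,j)^a\max(i,j)^b$ with real $a$ and $b$, the condition is $a-b>1$.
\end{theorem}

Section~\ref{S2} collects exact relations, and Sec.~\ref{S3} completes the proof of Theorem~\ref{T1}. In Sec.~\ref{S4} we prove Theorem~\ref{T2} for types (A) and (B). Section~\ref{S5} gives explicit profiles and treats type (C). Steady states are the subject of Sec.~\ref{S6}, and Sec.~\ref{S7} lists what remains open.

\section{Exact Relations}\label{S2}

\subsection{Moments}

Assume \eqref{H}. Then $K_{i,j}\le Cij(i+j)$, so $\sum mu_m\le CM_1M_3$. Define
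\begin{equation*}
V_m=\sum_j(j-m)_+c_j,\qquad r_m=\sum_j(j-m)_+J_j ,
\end{equation*}
so that $V_0=M_1$ and $\Delta V_m=c_m$. We sum \eqref{RE} by parts. The time integrals of the boundary terms vanish in the limit because $\sum mu_m$ is locally bounded. This gives $M_1(t)=M_1(0)+t$ and
\begin{equation}\label{V}
\dot V_m=u_m+r_m=D_m\Delta V_m+r_m,\qquad m\ge1 .
\end{equation}
This is a discrete form of Dupire's equation \cite{D}. It implies the occupation bound
\begin{equation}\label{occ}
\int_0^tu_m\,dt'\le V_m(t)\le M_1(t).
\end{equation}
Summing the integrated form of \eqref{V} with the weights $1$ and $m$ yields
\begin{equation}\label{mom}
\dot M_2=2\sum u_m+\sum m^2J_m,\qquad\dot M_3=6\sum mu_m+\sum m^3J_m .
\end{equation}
Here $M_2$ is continuously differentiable, and the second relation holds almost everywhere.

To construct a solution, set $K_{i,j}=0$ for $\max(i,j)>n$. The densities $c_1,\dots,c_n$ then obey a finite system that preserves positivity, and the other densities follow by integration. Since $\dot M_3\le C(1+M_1M_3)$, the third moment is bounded on finite time intervals, uniformly in $n$. The Arzel\`a--Ascoli theorem provides a convergent subsequence. The bound on $M_3$ lets us pass to the limit in $D_m$, because $K_{m,j}=O(j^2)$ for fixed $m$.

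\subsection{Cohorts}

Fix a solution. Consider a walk that starts from $j$ at time $t_0$, jumps from $m$ to each of $m\pm1$ at rate $D_m(t)$, and stops at $0$. We call its distribution $p_m(t|j,t_0)$ a cohort. The jump chain is a simple random walk. It is absorbed after finitely many steps and makes on average $\min(j,m)$ upward jumps from $m$. The walk is a non-negative local martingale, hence a supermartingale. Therefore
\begin{equation}\label{coh}
\sum_mmp_m\le j,\qquad\int_{t_0}^\infty D_mp_m\,dt\le j ,
\end{equation}
and $\sum_{m\ge1}\psi(m)p_m$ is non-increasing in time for every concave $\psi\ge0$ on $(0,\infty)$.

The solution is a superposition of cohorts:
\begin{equation}\label{sup}
c_m(t)=\sum_jc_j(0)\,p_m(t|j,0)+\sum_jJ_j\int_0^tp_m(t|j,t_0)\,dt_0 .
\end{equation}
Indeed, the difference $e_m$ of the two sides solves $\dot e_m=\Delta(D_me_m)$ with zero initial data, and $\sum m|e_m|$ is locally bounded. Since $D_L\le CL^2$ on finite time intervals,
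\begin{equation*}
\sum_{m<L}\Big(1-\frac mL\Big)|e_m(t)|\le\frac1L\int_0^tD_L|e_L|\,dt'\to0\qquad(L\to\infty).
\end{equation*}

\section{Growth Law}\label{S3}

The symmetry of the kernel and the upper bound in \eqref{H} give, for any $L\ge1$,
\begin{equation*}
\sum_mu_m\le2\sum_{m\le L}u_m+\sum_{i,j>L}K_{i,j}c_ic_j\le2\sum_{m\le L}u_m+CL^{\gamma-3}M_1M_2 .
\end{equation*}
Fix $T\ge1$ and take $L=T^z$, so that $L^{\gamma-3}=T^{-2}$. By \eqref{occ} and \eqref{mom}, $M_2(t)\le CLT+CT^{-1}\int_0^tM_2$ for $t\le T$. Gronwall's inequality yields $M_2(T)\le CT^{1+z}$. This also proves tightness at infinity.

To control small masses, let $S_k$ be the mass in clusters with $2^k\le m<2^{k+1}$. By the lower bound in \eqref{H}, the sum of $u_m$ over this range is at least $C^{-1}2^{k(\gamma-2)}S_k^2$. Hence \eqref{occ} gives
\begin{equation*}
\int_0^tS_k^2\,dt'\le C\,2^{k(3-\gamma)}\,t\qquad(t\ge1).
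\end{equation*}
Apply the Cauchy--Schwarz inequality and sum over $2^k\le\epsilon s$, where $s=s(t)$. It follows that the average of $\sum_{j\le\epsilon s}jc_j$ over the time interval $[(1-\delta)t,t]$ is at most $C\delta^{-1/2}\epsilon^{1/z}t$.

The quantity $W_m=M_1-V_m=\sum_j\min(j,m)c_j$ satisfies $\dot W_m\le1$ and $W_m\le\sum_{j\le\epsilon s}jc_j+mM_1/(\epsilon s)$. Comparing $W_m(t)$ with its average over the same interval, we get
\begin{equation*}
\frac1t\sum_{j\le m}jc_j(t)\le\frac{W_m(t)}t\le\delta+C\delta^{-1/2}\epsilon^{1/z}+\frac{Cm}{\epsilon s}.
\end{equation*}
Choosing first $\delta$, then $\epsilon$, and then $m/s$ small proves tightness at the origin. Tightness implies $M_2\ge C^{-1}ts$ for large $t$, and Theorem~\ref{T1} is proved.

\section{Scaling Analysis}\label{S4}

In this section $K$ is of type (A) or (B). In both cases $K(x,y)$ is non-decreasing and $K(x,y)/y^2$ is non-increasing in $y$, so \eqref{H} holds. Define the scaled rate and the scaled moments by
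\begin{equation*}
R_t(x)=\int K(x,y)\,\nu_t(dy),\qquad\mu_p(t)=\int x^p\,\nu_t(dx)=\frac{M_p}{ts^{p-1}} .
\end{equation*}
Then $D_m=(s^2/t)R_t(m/s)$. By Theorem~\ref{T1}, for large $t$ and all $x$,
\begin{equation}\label{low}
\mu_2\asymp1,\qquad R_t(x)\ge C^{-1}K(x,1).
\end{equation}

We shall trap the solution between two linear profiles built from the upper and lower limits of $R_t$. This uses three known ideas: larger diffusion rates produce distributions that are larger in the convex order \cite{Ho}; upper and lower limits can be compared separately \cite{BP}; and maps with an increasing and a decreasing part can be handled through coupled bounds \cite{GL}. The step specific to exchange is the last one, in which the symmetry and homogeneity of the kernel force the two profiles to coincide.

\subsection{Linear profiles}\label{S4a}

Call $R$ admissible if it is positive and continuous on $(0,\infty)$, $\int_0^1x\,dx/R<\infty$, and $R=O(x^2)$ at infinity. For such $R$ we solve the linear problem \eqref{prof} with $\phi(\infty)=0$.

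Integrate the equation backward from $\phi(L)=0$, $\phi'(L)<0$. The solution stays positive, decreasing and convex. The function $\chi=\phi-x\phi'\ge\phi$ satisfies $\chi'\ge-\max(1,z)\,x\chi/R$, so it is bounded near $0$. We can thus normalize the solution, called $\phi_L$, by $\phi_L(0)=1$. By the maximum principle, $\phi_L$ increases with $L$ to a solution $\phi\le1$.

The power $x^{-p}$ is a supersolution wherever $R/x^2\le(1+zp)/[p(p+1)]$. Taking $p>0$ small shows that $\phi(\infty)=0$, and the maximum principle shows that $\phi$ is the only such solution. Taking $p$ slightly above $1$ shows that
\begin{equation}\label{fin}
\limsup_{x\to\infty}\frac{R(x)}{x^2}<\frac{1+z}2\quad\Longrightarrow\quad\int_0^\infty\phi<\infty .
\end{equation}

Put $F=\phi''>0$. Then $\phi(x)=\int(y-x)_+F\,dy$ and $\int xF=1$. Convexity gives $|x\phi'|\le1-\phi$, so $RF\to1$ as $x\to0$. Integrating \eqref{prof} and using $-\int x\phi'=\int\phi=\frac12\int x^2F$, we obtain
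\begin{equation}\label{id}
\int RF=\frac{1+z}2\int x^2F ,
\end{equation}
where both sides may be infinite.

Now let $R^+\ge R^-$ be admissible, with profiles $\phi^\pm$, densities $F^\pm$ and moments $\mu_p^\pm=\int x^pF^\pm$. The Wronskian $\mathcal W=(\phi^+)'\phi^--\phi^+(\phi^-)'$ obeys $\mathcal W'\le-zx\mathcal W/R^+$. The Wronskian of $\phi^\pm_L$ obeys the same inequality and vanishes at $L$, so it is non-negative. Letting $L\to\infty$, we see that $\mathcal W$ is non-negative and hence non-increasing. Thus
\begin{equation}\label{ratio}
\phi^+/\phi^-\ \text{is non-decreasing and at least }1 .
\end{equation}
If $\phi^+\not\equiv\phi^-$, the following strict inequalities hold whenever the moments in them are finite:
\begin{equation}\label{strict}
\mu_2^+>\mu_2^-,\qquad\frac{\mu_b^+}{\mu_2^+}<\frac{\mu_b^-}{\mu_2^-}\quad(1<b<2),\qquad\mu_a^+<\mu_a^-\quad(0\le a<1).
\end{equation}
The first is immediate. For the second, note that $\mu_b=b(b-1)\int x^{b-2}\phi$, so $\mu_b/\mu_2$ is proportional to the average of $x^{b-2}$ with weight $\phi$. This function is strictly decreasing, and multiplying the weight by a non-constant non-decreasing factor lowers its average. The third follows for $a>0$ from $\mu_a=a(1-a)\int x^{a-2}(1-\phi)$. For $a=0$ it follows from $\mu_0^--\mu_0^+=\mathcal W(0+)>0$.

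\subsection{Small clusters}\label{S4b}

Freshly injected clusters carry little mass, but they might still affect the rates. We now exclude this. Let $\psi\ge0$ be concave on $(0,\infty)$, with $\psi(x)\le Cx^{-\theta}K(x,1)$ for $x\le1$ and some $\theta\in[0,1)$. For $\epsilon\le1$ put $\psi_\epsilon(x)=\min\{\psi(x),x\psi(\epsilon)/\epsilon\}$. We claim that
\begin{equation}\label{small}
\limsup_{t\to\infty}\int\psi\,d\nu_t=\sup_{\epsilon}\,\limsup_{t\to\infty}\int\psi_\epsilon\,d\nu_t<\infty .
\end{equation}

Fix a large $t$ and $s=s(t)$. By \eqref{low}, $D_m(t')\ge C^{-1}(s^2/t)K(m/s,1)$ for $t/2\le t'\le t$. Take a cohort with initial mass $j$ and age at least $\sigma t$, where $\sigma\le1/2$. Let $\Psi(t')=s\sum_{m\ge1}\psi(m/s)p_m(t')$, and define $\Psi_\epsilon$ in the same way from $\psi_\epsilon$. The function $\Psi$ is non-increasing, so $\Psi(t)$ is at most its average $\langle\Psi\rangle$ over $[(1-\sigma)t,t]$. We estimate the terms with $m\le\epsilon s$ by \eqref{coh}:
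\begin{equation}\label{avg}
\Psi(t)\le\langle\Psi_\epsilon\rangle+\frac{Cj}{\sigma s}\sum_{m\le\epsilon s}\Big(\frac ms\Big)^{-\theta}\le\langle\Psi_\epsilon\rangle+\frac{Cj\epsilon^{1-\theta}}\sigma .
\end{equation}
Also $\Psi_\epsilon\le j\psi(1)/\epsilon$.

Fix $\delta\le1/2$. For a cohort of age $\sigma t<\delta t$, the choice $\epsilon=\sigma^{1/(2-\theta)}$ gives $\Psi(t)\le Cj\sigma^{-1/(2-\theta)}$, which is integrable in $\sigma$. For all older cohorts we use \eqref{avg} with $\sigma=\delta$ and a common $\epsilon$. Summing with \eqref{sup}, and using that $\psi_\epsilon$ is non-decreasing, we find
\begin{equation*}
\int\psi\,d\nu_t\le(1-\delta)^{-z}\sup_{(1-\delta)t\le t'\le t}\int\psi_\epsilon\,d\nu_{t'}+\frac{C\epsilon^{1-\theta}}\delta+C\delta^{\frac{1-\theta}{2-\theta}} .
\end{equation*}
The right-hand side is bounded for fixed $\epsilon$ and $\delta$. Letting $t\to\infty$, then $\epsilon\to0$, and then $\delta\to0$ proves \eqref{small}.

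\subsection{Large clusters}

Split $K=K^\cup+K^\cap$ into parts that are convex and concave in $y$. For type (A) take
\begin{equation*}
K^\cup=\sum_k\kappa_kx^{a_k}y^{b_k},\qquad K^\cap=K_0+\sum_k\kappa_kx^{b_k}y^{a_k},
\end{equation*}
and for type (B) take $K^\cup=K$. For fixed $x$, Eq.~\eqref{small} applies to $K^\cap(x,\cdot)$ with $\theta=0$, while $K^\cup(x,y)=O(y+y^2)$. Hence $R_t(1)$ is bounded for large $t$.

Let $a=\gamma-2$, and let $\kappa$ be the coefficient of the term with $b_k=2$. Put $\kappa=0$ if there is no such term or if $K$ is of type (B). The function $K(x,y)-\kappa x^2y^a$ is non-decreasing in $x$, and for some $b\in[1,2)$ it becomes non-increasing after division by $x^b$. Therefore
\begin{equation}\label{up}
R_t(x)\le\kappa\mu_a(t)\,x^2+C(1+x^b)\quad(x>0),\qquad K(x,1)\ge C^{-1}x^b\quad(x\le1).
\end{equation}

We next show that $\mu_3$ is bounded. In scaled variables, \eqref{mom} reads
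\begin{equation}\label{smom}
t\dot\mu_2=2\int R_t\,d\nu_t-(1+z)\mu_2+\frac Cs,\qquad t\dot\mu_3=6\int xR_t\,d\nu_t-(1+2z)\mu_3+\frac C{s^2}.
\end{equation}
By \eqref{up} and H\"older's inequality $\mu_{1+b}\le\mu_2^{2-b}\mu_3^{b-1}$,
\begin{equation*}
t\dot\mu_3\le(6\kappa\mu_a-1-2z)\mu_3+C(1+\mu_3^{b-1}).
\end{equation*}
This suffices when $\kappa=0$. When $\kappa>0$ we have $z\ge2$ and $t\dot\mu_2\ge(4\kappa\mu_a-1-z)\mu_2$. The terms containing $\mu_a$ cancel for $Y=\mu_3/\mu_2^{3/2}$:
\begin{equation*}
t\dot Y\le-\tfrac12(z-1)Y+C(1+Y^{b-1}).
\end{equation*}
So $\mu_3$ is bounded in this case too.

\subsection{Upper and lower profiles}\label{S4d}

Let $R^+=\limsup_{t\to\infty}R_t$ and $R^-=\liminf_{t\to\infty}R_t$. Since $R_t$ is non-decreasing and $R_t/x^2$ is non-increasing, the functions $R_t$ are uniformly Lipschitz on compact subsets of $(0,\infty)$. On such sets $R^--o(1)\le R_t\le R^++o(1)$ uniformly. By \eqref{low} and \eqref{up}, both $R^\pm$ are admissible. Let $\phi^\pm$ be their linear profiles.

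Let $x\,\nu(dx)$ be any weak limit point of $x\,\nu_t(dx)$, and put $\phi_\nu(x)=\int(y-x)_+\nu(dy)$. We claim that
\begin{equation}\label{trap}
\phi^-\le\phi_\nu\le\phi^+ .
\end{equation}
Note that $V_m=t\,\phi_{\nu_t}(m/s)$. Fix $\eta>0$ and set $E_m=V_m-t\phi^+(m/s)-\eta t$. By tightness there is a compact interval $I\subset(0,\infty)$ such that $E_m<0$ whenever $t$ is large and $x=m/s\notin I$. For $x\in I$, Eqs.~\eqref{V} and \eqref{prof} give, uniformly,
\begin{equation*}
\dot E_m-D_m\Delta E_m=[R_t(x)-R^+(x)]F^+(x)-\eta+o(1).
\end{equation*}
The right-hand side is negative for large $t$. Hence $\max_mE_m$ decreases whenever it is positive, and $E_m$ is bounded above. Dividing by $t$ and letting $\eta\to0$ gives the upper bound in \eqref{trap}. The lower bound follows in the same way from $E_m=t\phi^-(m/s)-V_m-\eta t$.

A convex $\psi\ge0$ with $\psi(0+)=0$ is a positive mixture of the functions $(y-x)_+$ with $x\ge0$. So \eqref{trap} implies $\int\psi F^-\le\int\psi\,d\nu\le\int\psi F^+$. A concave $\psi\ge0$ is a positive mixture of $y$, the functions $\min(x,y)$, and the constant $1=\lim_{x\to0}\min(x,y)/x$. Since $\int\min(x,y)\,\nu(dy)=1-\phi_\nu(x)$, the inequalities are reversed for such $\psi$.

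We apply this to $K^\cup(x,\cdot)$ and $K^\cap(x,\cdot)$. Lower limits are handled by Fatou's lemma. Upper limits are handled by the bound on $\mu_3$ for $K^\cup$, and by \eqref{small} for $K^\cap$, since $\psi_\epsilon(y)/y$ is bounded and continuous. Writing $KF$ for $\int K(\cdot,y)F(y)\,dy$, we arrive at
\begin{equation}\label{pair}
R^+\le K^\cup F^++K^\cap F^-,\qquad R^-\ge K^\cup F^-+K^\cap F^+ .
\end{equation}
The same reasoning, together with \eqref{low} and \eqref{up}, gives
\begin{equation}\label{aux}
\mu_2^-<\infty,\qquad R^+(x)\le\kappa\mu_a^-x^2+C(1+x^b),
\end{equation}
where the term with $\kappa$ is omitted if $\kappa=0$. It remains to show that $\phi^+=\phi^-$.

\subsection{Kernels of type (A)}

Multiply the first inequality in \eqref{pair} by $F^+$ and the second by $F^-$, integrate, and use \eqref{id}. The result is
\begin{equation}\label{key}
\frac{1+z}2\,\mu_2^+\le Q+\sum_kP_k\,\mu_{b_k}^+,\qquad\frac{1+z}2\,\mu_2^-\ge Q+\sum_kP_k\,\mu_{b_k}^- .
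\end{equation}
Because the kernel is symmetric, the same coefficients appear in both inequalities:
\begin{equation*}
Q=\iint K_0(x,y)F^+(x)F^-(y)\,dx\,dy,\qquad P_k=\kappa_k\big(\mu_{a_k}^++\mu_{a_k}^-\big).
\end{equation*}
The second inequality shows that these coefficients are finite. If $\kappa>0$, it also shows that $\kappa\mu_a^-<(1+z)/2$. Thus $\mu_2^+<\infty$ in all cases, by \eqref{aux} and \eqref{fin}. Dividing by $\mu_2^\pm$, we obtain
\begin{equation*}
\frac Q{\mu_2^-}+\sum_kP_k\frac{\mu_{b_k}^-}{\mu_2^-}\le\frac{1+z}2\le\frac Q{\mu_2^+}+\sum_kP_k\frac{\mu_{b_k}^+}{\mu_2^+}.
\end{equation*}
If $K_0\not\equiv0$ or some $b_k<2$, this contradicts \eqref{strict} unless $\phi^+=\phi^-$.

The only kernel left is $K=\kappa(x^ay^2+x^2y^a)$ with $0\le a<1$. Here \eqref{key} gives $\kappa(\mu_a^++\mu_a^-)=(1+z)/2$, and both relations in \eqref{key} are equalities. So is the second relation in \eqref{pair}:
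\begin{equation*}
R^-=\kappa(\mu_2^-x^a+\mu_a^+x^2).
\end{equation*}
Since $R_t\ge\kappa\mu_2(t)x^a$, letting $x\to0$ shows that $\liminf\mu_2(t)\le\mu_2^-$.

A bounded differentiable function on a half-line approaches its lower limit along some sequence on which its derivative tends to zero (the fluctuation lemma \cite{HHG}). Apply this to $\mu_2$ as a function of $\ln t$, and let $\nu$ be a limit point along the resulting sequence $t_n$. Then $\int\phi_\nu\le\int\phi^-$, so $\phi_\nu=\phi^-$ by \eqref{trap}. Equation \eqref{smom} gives $4\kappa\mu_a(t_n)\to1+z$. By Fatou's lemma,
\begin{equation*}
\mu_a^-\le\frac{1+z}{4\kappa}=\frac{\mu_a^++\mu_a^-}2 .
\end{equation*}
The last inequality in \eqref{strict} now forces $\phi^+=\phi^-$.

\subsection{Kernels of type (B)}

Here $2\le\gamma<3$ and $K(x,y)\le K(x,1)(y+y^2)$, so $R^\pm\asymp K(x,1)$. Also $K(x/\Lambda,1)\ge\Lambda^{-b}K(x,1)$ for $\Lambda\ge1$. Since $b<2$, there is a smallest $\Lambda\ge1$ such that
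\begin{equation}\label{dil}
R^+(x)\le\Lambda^2R^-(x/\Lambda)\quad\text{for all }x .
\end{equation}
The linear profile of the right-hand side is $\phi^-(x/\Lambda)$, so $\phi^+(x)\le\phi^-(x/\Lambda)$ by \eqref{ratio}. Convexity, homogeneity and \eqref{pair} give
\begin{equation*}
R^+(x)\le\int K(x,y)\,\Lambda^{-2}F^-(y/\Lambda)\,dy\le\Lambda^{\gamma-1}R^-(x/\Lambda).
\end{equation*}
As $R^-$ is non-decreasing, \eqref{dil} also holds with $\Lambda^{(\gamma-1)/2}$ in place of $\Lambda$. Minimality forces $\Lambda=1$, so $\phi^+=\phi^-$.

\subsection{Convergence and uniqueness}\label{S4g}

Write $F=F^\pm$. By \eqref{trap}, $xF\,dx$ is the only limit point of $x\,\nu_t(dx)$. By \eqref{pair}, $R^\pm=KF$. Thus $F$ solves the nonlinear problem of Theorem~\ref{T2}. The assertion about $N$ follows from \eqref{small} with $\psi=1$ and from Fatou's lemma.

Let $\tilde F$ be another solution of the nonlinear problem. Redefine $R^+$ and $R^-$ as the maximum and the minimum of $KF$ and $K\tilde F$. These rates are admissible and at least $C^{-1}K(x,1)$. By \eqref{ratio}, both profiles lie between $\phi^-$ and $\phi^+$. Hence \eqref{pair} and \eqref{aux} hold again, and the arguments above give $\tilde F=F$. The exception is $K=\kappa(x^ay^2+x^2y^a)$, where we used the dynamics. For this kernel, \eqref{id} shows that both profiles have $a$th moment $(1+z)/(4\kappa)$. Their rates then differ by a multiple of $x^a$, so they are ordered, and \eqref{strict} gives $\tilde F=F$.

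It remains to prove \eqref{point}. For large $T$, put $x=m/T^z$ and $v(x,\rho)=V_m(\rho T)/T$ with $\frac12\le\rho\le1$. Let $\nabla$ and $\nabla^2$ denote the forward first and the centered second difference quotients in $x$. Equation \eqref{V} becomes
\begin{equation*}
\partial_\rho v=Bf+r,\qquad f=\nabla^2v=T^{2z-1}c_m(\rho T),\qquad B=\rho^{2z-1}R_{\rho T}(x\rho^{-z}).
\end{equation*}
Under the smoothness assumption on $K$, the functions $B$, $1/B$, $\nabla B$ and $\nabla^2B$ are bounded on compact subsets of $(0,\infty)$, uniformly in $T$. So are $r$, $\nabla r$ and $\nabla^2r$, because $\sum m^3J_m<\infty$.

We use the standard interior energy estimate. If $\partial_\rho w=B\nabla^2w+g$ on $\mathcal Q=I\times[\rho_0,1]$, then on a smaller rectangle $\mathcal Q'=I'\times[\rho_1,1]$,
\begin{equation*}
\|\nabla w(\cdot,1)\|_{L^2(I')}+\|\nabla^2w\|_{L^2(\mathcal Q')}\le C\big(\|\nabla w\|_{L^2(\mathcal Q)}+\|g\|_{L^2(\mathcal Q)}\big).
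\end{equation*}
It follows by differentiating $\|\zeta\nabla w\|^2$ in $\rho$, with a smooth cutoff $\zeta$, summing by parts, and absorbing the cross terms into $-2\|\zeta\sqrt B\,\nabla^2w\|^2$.

Apply the estimate three times, on shrinking rectangles. For $w=v$, the quotient $\nabla v$ is bounded by convexity, and we get an $L^2$ bound on $f$. For $w=\nabla v$, the term $g$ is controlled by $f$, and we get an $L^2$ bound on $\nabla f$. For $w=f$, the term $g=\nabla^2(Bf)-B\nabla^2f+\nabla^2r$ is controlled by $f$ and $\nabla f$, and we get an $L^2$ bound on $\nabla f(\cdot,1)$. The functions $f(\cdot,1)$ are therefore equicontinuous on compact sets, and their weak convergence to $F$ is locally uniform. This proves Theorem~\ref{T2} for types (A) and (B).

\section{Special Kernels}\label{S5}

\subsection{Generalized product kernels}\label{S5a}

Let $K=(xy)^\lambda$ with $\lambda<3/2$. Then $z=2/(3-2\lambda)$ and $R=Ax^\lambda$ with $A=\int x^\lambda F$. Differentiating \eqref{prof} twice shows that $\Phi=RF$ satisfies $Ax^\lambda\Phi''+z(x\Phi'+\Phi/2)=0$, which is the scaling equation of Ref.~\cite{K}. In terms of
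\begin{equation*}
\alpha=\frac1{2-\lambda},\qquad w=\frac{z\alpha}A\,x^{2-\lambda},
\end{equation*}
it reads $w\Phi_{ww}+(1-\alpha+w)\Phi_w+\frac\alpha2\Phi=0$. One solution is $e^{-w}U(1-\frac{3\alpha}2,1-\alpha,w)$, where $U$ is Tricomi's function \cite{DLMF}. Every independent solution decays as $w^{-\alpha/2}\propto x^{-1/2}$, and is excluded by $\int\Phi\,dx=A^2<\infty$. The condition $\Phi(0)=1$ and the integral representation of $U$ give
\begin{equation}\label{Fprod}
F(x)=\frac{x^{-\lambda}}{A\,\Gamma(\alpha)}\int_w^\infty e^{-v}\,v^{3\alpha/2-1}(v-w)^{-\alpha/2}\,dv .
\end{equation}
Exchanging the order of integration in $\int\Phi\,dx=A^2$ fixes the amplitude:
\begin{equation}\label{Aprod}
A^{2-\alpha}=\frac{2\,\Gamma(2\alpha)\,\Gamma(1-\alpha/2)}{(z\alpha)^\alpha\,\Gamma(\alpha/2)} .
\end{equation}
This proves existence and uniqueness of the profile for negative $\lambda$ as well.

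For $\lambda=0,\frac12,1$ we recover the profiles that Ref.~\cite{K} gives for these values. For general $\lambda$, that paper selects the solution ${}_1F_1(\alpha/2,1-\alpha;-w)$. This function has the tail $[\Gamma(1-\alpha)/\Gamma(1-3\alpha/2)]\,w^{-\alpha/2}$, so it is acceptable only for $\lambda=\frac12$ and $\lambda=\frac54$. Otherwise it must be replaced by \eqref{Fprod}. For instance, in the three-dimensional case $\lambda=\frac23$ the correct tail is $\Phi\propto w^{1/8}e^{-w}$ with $w\propto x^{4/3}$.

\subsection{$\lambda<0$}

We now prove convergence for type (C). Here $0<\alpha<1/2$, and Theorem~\ref{T1} applies. In the time $\tau=\int_0^tM_\lambda$, cohorts jump at the fixed rates $m^\lambda$. Let $p_m(\tau)$ be the cohort of a monomer, and set $w_m=m^\lambda p_m$, $w_0=0$ and $g=\sum w_m\le1$. By \eqref{sup},
\begin{equation}\label{volt}
M_\lambda(t)=t\int_0^1g\big(\tau(t)-\tau(\sigma t)\big)\,d\sigma .
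\end{equation}

First we show that $g$ is non-increasing. The ratios $y_m=w_m/m$ obey
\begin{equation*}
dy_m/d\tau=m^{\lambda-1}\big[(m+1)(y_{m+1}-y_m)+(m-1)(y_{m-1}-y_m)\big].
\end{equation*}
This is the backward equation of a birth--death chain with bounded rates, and such an equation preserves monotonicity in $m$. Since $y_m(0)=\delta_{m,1}$, we have $w_m\le mw_1$. Put $\chi_m=m^\lambda$ and $\chi_0=0$. Then $\sum_{m\ge1}m\Delta\chi_m=0$, and $\Delta\chi_m>0$ for $m\ge2$. Hence
\begin{equation*}
g'=\sum_{m\ge1}w_m\Delta\chi_m=\sum_{m\ge2}(w_m-mw_1)\Delta\chi_m\le0 .
\end{equation*}

Next we find the decay of $g$. Let $\hat w_m=\int_0^\infty e^{-\omega\tau}w_m\,d\tau$ for $m\ge1$, and set $\hat w_0=1$ and $\ell=\omega^{-\alpha}$. Then
\begin{equation*}
\ell^2\Delta\hat w_m=(m/\ell)^{|\lambda|}\,\hat w_m .
\end{equation*}
The sequence $\hat w_m$ is convex and summable, so it lies in $[0,1]$. As a function of $x=m/\ell$, it has bounded first and second difference quotients on bounded intervals. As $\omega\to0$, it therefore converges to the unique bounded solution of $H''=x^{|\lambda|}H$ with $H(0)=1$. The maximum principle on $m\ge\ell$ gives $\hat w_m\le Ce^{-m/(2\ell)}$. So the Laplace transform of $g$ is asymptotic to $\omega^{-\alpha}\int H$. For a monotone function this implies \cite{F}
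\begin{equation*}
g(\tau)\simeq g_0\tau^{\alpha-1},\qquad g_0=\frac1{\Gamma(\alpha)}\int_0^\infty H>0 .
\end{equation*}

Let $A^+$ and $A^-$ be the upper and lower limits of $\mu_\lambda(t)$. Tightness gives $A^->0$. With $\beta=z/\alpha$, we have $\tau(t)-\tau(\sigma t)=t^\beta\int_\sigma^1\rho^{\beta-1}\mu_\lambda(\rho t)\,d\rho$. After scaling, the integrand in \eqref{volt} is dominated by $C(1-\sigma)^{\alpha-1}$. Passing to the limit,
\begin{equation*}
A^+\le C_*(A^-)^{\alpha-1},\qquad A^-\ge C_*(A^+)^{\alpha-1},\qquad C_*=g_0\int_0^1\Big(\frac{1-\sigma^\beta}\beta\Big)^{\alpha-1}d\sigma .
\end{equation*}
Thus $A^+$ is finite and $A^+/A^-\le(A^+/A^-)^{1-\alpha}$. It follows that $A^+=A^-=A$, that is, $R_t\to Ax^\lambda$.

The proof of \eqref{trap} now shows that $x\,\nu_t(dx)\to xF\,dx$, where $F$ is the linear profile of the rate $Ax^\lambda$. By \eqref{occ}, the average of $\int_0^\epsilon x^\lambda d\nu_{t'}$ over $t/2\le t'\le t$ is at most $C\epsilon$. Hence $A=\int x^\lambda F$, and $F$ is given by \eqref{Fprod}--\eqref{Aprod}. The asymptotic form of $N$ follows from $\nu_t((0,\epsilon))\le\epsilon^{|\lambda|}\mu_\lambda$. The proof of \eqref{point} in Sec.~\ref{S4g} applies unchanged. This completes the proof of Theorem~\ref{T2}.

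\subsection{Sum kernel}

For $K=x+y$ we have $z=1$, and $F=\phi=e^{-x}$ with $R=1+x$ solves \eqref{prof}. Theorem~\ref{T2} therefore establishes the predictions $c_m\simeq t^{-1}e^{-m/t}$ and $N\to1$ of Ref.~\cite{K}.

\subsection{$b=2$}

For $K=x^ay^2+x^2y^a$ with $0\le a<1$, Eq.~\eqref{id} gives $R=\frac{1+z}4x^2+x^a\int y^2F\,dy$. In the variable $x^{a-2}$, Eq.~\eqref{prof} has a regular singular point at $x=\infty$. Its solutions behave as $x^{-p}$, where
\begin{equation*}
(1+z)\,p(p+1)=4(1+zp).
\end{equation*}
Exactly one root is positive, and it gives an algebraic tail $F\propto x^{-p-2}$. For $K_{i,j}=i^2+j^2$ we obtain $N\simeq3/(4t)$ and the irrational tail exponent $p+2=(17+\sqrt{73})/6$.

\section{Steady States}\label{S6}

For coagulation with a source and kernels comparable to $i^aj^b+i^bj^a$, steady states exist exactly when $|a-b|<1$ \cite{FLNV}. Theorem~\ref{T3} is the counterpart for exchange.

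Let $\rho_m=\sum_j\min(j,m)J_j$. Then $\Delta\rho_m=-J_m$ and $0<\rho_1\le\rho_m\le1$. The stationary equations are equivalent to
\begin{equation}\label{st}
c_m\sum_jK_{m,j}c_j=\rho_m+\xi m
\end{equation}
for some constant $\xi$, which must be non-negative. Put $v_m=q_mc_m$.

Suppose that a steady state exists. Since $D_1$ is finite, $\sum v_j<\infty$. By monotonicity, $h_{\min(m,j)}\le\max(h_1,h_m)$, so \eqref{st} gives $\rho_1\le Cv_m\max(h_1,h_m)$. Hence $\sum1/\max(h_1,h_m)<\infty$. This forces $h$ to be non-decreasing, with $\sum1/h_m<\infty$.

Conversely, let $\sum1/h_m<\infty$. Equation \eqref{st} with $\xi=0$ asks for a symmetric scaling of an infinite matrix to prescribed row sums. For finite matrices such problems can be solved variationally \cite{MO}. The function
\begin{equation*}
\frac12\sum_{i,j\le n}K_{i,j}c_ic_j-\sum_{i\le n}\rho_i\ln c_i
\end{equation*}
tends to $+\infty$ at the boundary of the positive orthant and at infinity. At a minimizer, $c_m\sum_{j\le n}K_{m,j}c_j=\rho_m$ for $m\le n$. Extend the minimizer by zero and put $T_m=\sum_{j\ge m}v_j$. Keeping only the terms with $j\ge m$ gives $h_mv_mT_m\le C$. Therefore, uniformly in $n$,
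\begin{equation*}
T_m^2\le2\sum_{j\ge m}v_jT_j\le C\sum_{j\ge m}\frac1{h_j}.
\end{equation*}
So the sequences $v$ converge in $\ell^1$ along a subsequence as $n\to\infty$. For fixed $m$, the ratio $K_{m,j}/q_j$ is bounded in $j$. The limit therefore solves \eqref{st} with $\xi=0$, and Theorem~\ref{T3} is proved.

The kernels $i^aj^b+i^bj^a$ have $h_m=m^{-|a-b|}$. They admit no steady state for any real $a$ and $b$, as anticipated in Ref.~\cite{K}. The general impossibility statement suggested there is false, however. The smooth homogeneous kernel $[ij/(i+j)]^\gamma$ has $h_m=m^\gamma$, and it admits a steady state precisely when $\gamma>1$.

\section{Conclusions and Discussion}\label{S7}

We have proved dynamic scaling for every family of growth kernels analyzed in Ref.~\cite{K} with homogeneous input, for the two-parameter family \eqref{ab}, and for broad classes of concave and convex kernels. The growth law comes from the occupation bound \eqref{occ}. Convergence comes from trapping the distribution between two linear profiles that must coincide. Steady states become possible when exchange between very unequal clusters is weak enough.

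Several questions remain. For non-product kernels with a negative exponent, we have proved the growth law but not convergence to a profile. We have no rate of convergence, and we have not shown that the steady states of Sec.~\ref{S6} are unique or attracting. The range $\gamma\ge3$ and the case of a localized source are not treated here. When all clusters have the same diffusion coefficient, Eq.~\eqref{V} merely acquires a spatial Laplacian, so the comparison method may also be useful for a localized source.

\begin{thebibliography}{99}
\bibitem{IKR} S.~Ispolatov, P.~L.~Krapivsky, and S.~Redner, Eur. Phys. J. B {\bf 2}, 267 (1998).
\bibitem{KL} J.~Ke and Z.~Lin, Phys. Rev. E {\bf 66}, 050102 (2002).
\bibitem{BK} E.~Ben-Naim and P.~L.~Krapivsky, {\em Exchange-driven growth}, Phys. Rev. E {\bf 68}, 031104 (2003).
\bibitem{E} E.~Esenturk, {\em Mathematical theory of exchange-driven growth}, arXiv:1710.08375.
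\bibitem{SG} S.~Si and A.~K.~Giri, {\em Existence and non-existence for exchange-driven growth model}, arXiv:2411.14083.
\bibitem{ES} C.~Eichenberg and A.~Schlichting, {\em Self-similar behavior of the exchange-driven growth model with product kernel}, arXiv:2005.11980.
\bibitem{K} P.~L.~Krapivsky, {\em Mass exchange processes with input}, arXiv:1503.02112.
\bibitem{EC} E.~Esenturk and C.~Connaughton, {\em The role of zero-clusters in exchange-driven growth with and without input}, arXiv:1905.08195.
\bibitem{D} B.~Dupire, {\em Pricing with a smile}, Risk {\bf 7}, 18 (1994).
\bibitem{Ho} D.~G.~Hobson, Ann. Appl. Probab. {\bf 8}, 193 (1998).
\bibitem{BP} G.~Barles and B.~Perthame, RAIRO Mod\'el. Math. Anal. Num\'er. {\bf 21}, 557 (1987).
\bibitem{GL} D.~Guo and V.~Lakshmikantham, Nonlinear Anal. {\bf 11}, 623 (1987).
\bibitem{HHG} W.~M.~Hirsch, H.~Hanisch, and J.-P.~Gabriel, Commun. Pure Appl. Math. {\bf 38}, 733 (1985).
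\bibitem{DLMF} {\em NIST Digital Library of Mathematical Functions}, Chap.~13.
\bibitem{F} W.~Feller, {\em An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. (Wiley, New York, 1971), Sec.~XIII.5.
\bibitem{FLNV} M.~A.~Ferreira, J.~Lukkarinen, A.~Nota, and J.~J.~L.~Vel\'azquez, {\em Stationary non-equilibrium solutions for coagulation systems}, arXiv:1909.10608.
\bibitem{MO} A.~W.~Marshall and I.~Olkin, Numer. Math. {\bf 12}, 83 (1968).
\end{thebibliography}
\end{document}
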